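# Unitary Kaluza-Klein Resonances at a Gravitational Fixed Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** If gravity is asymptotically safe, the Kaluza-Klein (KK) gravitons of the Randall-Sundrum model are expected to form an infinite series of narrow resonances whose widths approach a constant. The evidence that this signal respects unitarity has been a numerical test of one tree-level partial wave, using a form factor that is neither crossing symmetric nor causal. We construct an explicit amplitude for $hh\to hh$ that contains the whole tower with the predicted masses, widths and spin-2 couplings. We prove that it is crossing symmetric, has only the physical cuts, and obeys $\mathrm{Im}\,a_J\ge|a_J|^2$ for every spin at every energy. It grows no faster than $\sqrt s$ in the Regge limit and becomes scale invariant at fixed angle. The proof covers every curvature and all values $\tau\le3/2$ of the form factor parameter, including the value $\tau\simeq1$ suggested by the renormalization group. The construction adds a nonresonant continuum, and a higher-spin component of less than 5% in each peak.

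## 1 Introduction

Graviton exchange amplitudes grow with energy and eventually violate unitarity. In the asymptotic safety scenario this growth is stopped by an ultraviolet fixed point, which weakens Newton's coupling at short distances [1, 2]. There is evidence for such a fixed point in more than four dimensions [3]. In the Randall-Sundrum (RS) model [4, 5] it could then be within reach of colliders.

Hewett and Rizzo [6] described the running by a form factor $F=[1+(\sqrt s/M_*)^3]^{-1}$, where $M_*$ is $\tau$ times the warped five-dimensional Planck scale. (They call this parameter $t$.) They found that the KK widths tend to a constant, so that the resonances never merge. They also found numerically that the tree-level $J=0$ wave of $hh\to hh$ is bounded by $1/2$ for $\tau\lesssim2$. This leaves three questions open:

- **Unitarity.** The full condition is nonlinear, and it must hold in every partial wave.
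- **Crossing.** A factor that depends on $s$ alone is not crossing symmetric. Evaluating it at the invariant of each channel brings the growth back, as we show below.
- **Causality.** $F$ has a pole on the physical sheet, at $s=M_*^2e^{2\pi i/3}$.

Later work has not answered these questions. For flat extra dimensions, Refs. [7, 8] made the KK sum finite and studied $s$-channel exchange. In four dimensions, Draper, Knorr, Ripken and Saueressig [9] obtained bounded, crossing symmetric amplitudes. These have infinitely many complex poles, and the optical theorem was left aside. Chiesa, Pawlowski and Reichert [10] computed a bounded $s$-channel amplitude from the flow equation, omitting the contact term. Knorr [11] showed that a fixed point does not by itself guarantee bounded amplitudes.

In this paper we show that the RS resonance signal of Ref. [6] is compatible with all three requirements at once. We multiply the KK propagator in one channel by an analytic form factor in the *crossed* channel. This tames the forward amplitude and produces fixed-point scaling of the KK couplings. To our knowledge, no earlier amplitude containing the RS tower has been shown to satisfy all three conditions.

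Several ingredients have precedents. The use of double spectral functions to satisfy crossing and unitarity goes back to Atkinson [12] and Kupsch [13]; see also Ref. [14]. Products of propagators in different channels, with infinitely many spins at one mass, were studied at zero width in Refs. [15, 16]. The first of these also subtracts the scalar part of a residue. Most recently, de Rham, Tolley, Wang and Zhou [17] obtained full unitarity by smearing scalar dual-resonance amplitudes. Here the input is instead a prescribed spin-2 tower, with prescribed widths and couplings.

Section 2 defines the amplitude and states the result. Section 3 proves unitarity. Section 4 derives the resonance parameters and the limiting behavior, and applies the result to the form factor of Ref. [6]. Section 5 contains a summary.

## 2 Background Formalism

We place the matter fields on the infrared brane. Let $\mu=ke^{-\pi kr_c}$ be the warped curvature scale, $c=k/\overline M_{Pl}$ and $\Lambda_\pi=\mu/c$. The KK masses are $m_n=x_n\mu$, where $J_1(x_n)=0$. We use the standard facts [18]
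$$x_1\simeq3.83,\qquad n\pi<x_n<(n+\tfrac14)\pi,\qquad x_{n+1}-x_n>\pi ,$$
which imply $m_{n+1}<2m_n$.

In Ref. [6] a KK graviton of mass $m$ has the squared coupling
$$g^2(m)=\frac{1}{\Lambda_\pi^2\,[1+(m/M_*)^3]}=\frac{\tau^3\mu}{M_*^3+m^3},\qquad M_*^3=\tau^3\mu\Lambda_\pi^2 . \tag{1}$$
Its total width and its width into $hh$ are
$$\Gamma_n=N g^2(m_n)m_n^3,\quad N\simeq\frac{5}{16\pi},\qquad \Gamma^h_n=\frac{g^2(m_n)m_n^3}{960\pi}. \tag{2}$$

We treat $h$ as massless, and neglect the radion and the Planck-suppressed zero mode. Write $s=E^2$ and $t=-sv$, and let $\langle\cdot\rangle$ be the average over $0\le v\le1$. For even $J$, the partial waves and the unitarity condition are
$$a_J=\frac{1}{32\pi}\big\langle P_J(1-2v)\,\mathcal A\big\rangle,\qquad \mathrm{Im}\,a_J\ge|a_J|^2 . \tag{3}$$
The condition is an inequality because inelastic channels are open at all energies. Rodrigues' formula gives
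$$Q_J(x)\equiv\Big\langle\frac{P_J}{x-t}\Big\rangle=\int_0^1dv\,\frac{(1-v)^J}{x+sv}\Big(\frac{sv}{x+sv}\Big)^J , \tag{4}$$
which is positive and decreases with $J$.

One KK graviton in the $s$-channel contributes $g^2(s^2/6-tu)/(m^2-s)$, which is pure $J=2$. If each channel is dressed with its own running coupling, the $t$-channel term is $S(t)(t^2/6-su)$, with $S>0$ for $t<0$. Its angular average exceeds $s\int_0^sdy\,S(-y)(1-y/s)$. Hence $a_0$ grows at least linearly for *any* running, as it does without running [19]. A different structure is needed.

**The form factor.** Introduce a scale $M$ and use units with $M=1$. With $p=\sqrt{-s}$, the physical sheet is $\mathrm{Re}\,p>0$, and $p=-iE$ in the physical region. Define
$$f(y)=\frac1{(1+\sqrt y)^2},\qquad \phi(y)=1-yf(y),\qquad W(s)=s^2f(-s),\qquad \Phi(s)=s+W(s)=s\,\phi(-s). \tag{5}$$
In terms of $w(z)=\frac2\pi z^{5/2}/(1+z)^2$, these functions have the spectral representations
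$$f(y)=\int_0^\infty\frac{w(z)\,dz}{z^2(z+y)},\qquad \phi(y)=\int_0^\infty\frac{w(z)\,dz}{z(z+y)} . \tag{6}$$
For $J\ge2$ it follows that $\Phi_J(s)\equiv\langle P_J\Phi(t)\rangle=\int dz\,wQ_J>0$. A second use of Rodrigues' formula gives
$$H(m)\equiv\frac{30\,\Phi_2(m^2)}{m^4}=30\int_0^1dv\,v^2(1-v)^2\,\frac{1+q/4}{(1+q)^4},\qquad q=m\sqrt v .$$
This function satisfies
$$-3\le\frac{d\ln H}{d\ln m}\le0,\qquad H(m)\ge\frac1{(1+1.1m)^3},\qquad \lim_{m\to\infty}m^3H=\frac87 . \tag{7}$$
The first property holds for the integrand, and the last follows from its large-$q$ limit. For the second, Hölder's inequality gives $(1+q/4)(1+4^{1/3}q)^3\ge(1+q)^4$. Jensen's inequality then applies, with mean $\sqrt v$ equal to $160/231$, and $4^{1/3}\cdot160/231<1.1$.

**The tower.** We allow any running coupling and any widths for which
$$-3\le\frac{d\ln g^2}{d\ln m}\le0,\qquad \varepsilon\equiv\sup_m\frac{g^2(m)\,(M+1.1m)^3}{2\mu}\le2.8,\qquad 200\,\Gamma_n^h\le\Gamma_n\le\frac\mu2 . \tag{8}$$
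The first condition says that the anomalous dimension lies between its Gaussian and fixed-point values.

Set $G=g^2/(2\mu\varepsilon H)$. By (7) and (8), $0<G\le1$ and $|d\ln G/d\ln m|\le3$. Define
$$Z(s)=\sum_{n\ge1}\frac{2\mu\,G(m_n)}{m_n^2+\Gamma_np+p^2}+\frac1{2(1+p)}=\int_0^\infty\frac{\sigma(x)\,dx}{x-s}. \tag{9}$$
The last term in the middle expression is a nonresonant continuum. Every term has its poles at $\mathrm{Re}\,p<0$, decays at infinity, and has positive imaginary part on the cut. The spectral representation therefore holds with $\sigma>0$. Since $m_n>n\pi\mu$, comparison of the sum with an integral gives
$$Z(-y)\le\frac{3}{2\sqrt y}\qquad(y>0). \tag{10}$$

**The amplitude.** Let $\omega(x)=\int_0^1dv\,v\,\phi(xv)$ and $b(x)=\omega(x)/\phi(x)$, and define
$$U_x(s)=\frac{s\,\omega(x)}{x-s}-b(x)\,s\,\frac{\phi(-s)-\phi(x)}{x+s}
=\frac{s\,\omega(x)}{x-s}-b(x)\int_0^\infty\!dz\,\frac{w(z)}{z+x}\Big[\frac1{z-s}-\frac1z\Big]. \tag{11}$$
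With $(s_1,s_2,s_3)=(s,t,u)$, and $j,k$ the two indices different from $i$, our amplitude is
$$\boxed{\ \mathcal A=\varepsilon\int_0^\infty dx\,\sigma(x)\,B_x,\qquad B_x=\sum_{i=1}^3\Big\{\frac{\Phi(s_j)+\Phi(s_k)}{2(x-s_i)}+U_x(s_i)\Big\}.\ } \tag{12}$$
The first term of $B_x$ gives the product of $Z$ and $\Phi$ in different channels. The first term of $U_x$ removes the spin-0 part of each resonance. The second term of $U_x$ prevents this subtraction from growing logarithmically.

Terms linear in $s_i$ cancel in the sum. With $\alpha(x)=\int_0^1dv\,v^2f(xv)\le1/3$, so that $\omega=\frac12-x\alpha$, an equivalent form is
$$B_x=\sum_i\Big\{\frac{W(s_j)+W(s_k)}{2(x-s_i)}-\frac{\alpha(x)\,s_i^2}{x-s_i}-b(x)\,s_i^2\,\frac{f(-s_i)-f(x)}{x+s_i}\Big\}. \tag{13}$$

**Theorem.** *Under the conditions (8), the amplitude (12) has the following properties.*

1. *It is symmetric in $s,t,u$, and analytic whenever none of them lies on $[0,\infty)$.*
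2. *It satisfies $\mathrm{Im}\,a_J\ge|a_J|^2$ for all even $J$ and all $s>0$.*
3. *Its $J=2$ wave contains every KK resonance, with mass $m_n$, width $\Gamma_n$ and partial width $\Gamma_n^h$. Its $J=0$ wave contains none. At least 95% of the resonant cross section at each peak is spin 2.*
4. *Let $s\to\infty$ along a ray $0<\arg s<\pi$. At fixed $t<0$, $\mathcal A=O(|s|^{1/2})$. At fixed angle,*
$$\mathcal A\to-\Big(\frac{7\kappa}{16}+\frac\varepsilon2\Big)\sum_{i\ne j}\frac{\sqrt{-s_j}}{\sqrt{-s_i}},\qquad \kappa=\lim_{m\to\infty}\frac{m^3g^2(m)}{\mu}. \tag{14}$$

Property 1 follows directly from (6), (9) and (11). We prove property 2 next, and the other two in Section 4.

## 3 Partial Wave Unitarity

For $\mathrm{Im}\,a>0$, define $\theta(a)=|a|^2/\mathrm{Im}\,a$. Unitarity is the statement $\theta(a_J)\le1$. The Cauchy-Schwarz inequality gives
$$\theta(a+a')\le\theta(a)+\theta(a'),$$
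and the same holds for integrals with a positive weight. We can therefore split each partial wave into pieces with positive imaginary part and bound them separately.

We first collect some elementary estimates. Let
$$\ell=\frac{E^3}{1+E^2},\qquad \psi(y)=-\Phi(-y)=y\phi(y),\qquad V(y)=W(-y).$$
From (5),
$$\mathrm{Im}\,\Phi(s)=\frac{2\ell^2}{E}\le2E,\qquad \mathrm{Re}\,\Phi(s)=\frac{E^2(1+3E^2)}{(1+E^2)^2},\qquad \mathrm{Re}\,W(s)=\frac{E^4(1-E^2)}{(1+E^2)^2}.$$
Clearing denominators, one finds
$$\begin{aligned}E\ge1:&\quad \mathrm{Re}\,\Phi(s)\le2\ell,\quad \psi(s)\le2\ell,\quad E\le2\ell;\\ E\le1:&\quad 0\le\mathrm{Re}\,W(s)\le\ell/2,\quad V(s)\le\ell/2,\quad s^2\le2\ell .\end{aligned} \tag{15}$$
With $q=\sqrt y$,
$$0\le V'=\frac{q^2(2+q)}{(1+q)^3}\le\min\Big(1,\frac q2\Big),\qquad 0\le V''=\frac{4+q}{2(1+q)^4}\le\min\Big(2,\frac1{2q^3}\Big). \tag{16}$$
Finally, $\psi/y$ decreases and $\psi/\sqrt y$ increases. Since $b(x)=\int_0^1dv\,\psi(xv)/\psi(x)$, this gives
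$$\tfrac12\le b\le\tfrac23 . \tag{17}$$

### The tower on the real axis

Put $\nu=E/\pi\mu$ and $\lambda_n=m_n/\pi\mu$. Choose $n_0$ with $\lambda_{n_0}\le\nu<\lambda_{n_0+1}$, taking $n_0=0$ below the first resonance. Let $Z_{\rm near}$ consist of the terms $n_0$ and $n_0+1$ in (9), and let $Z_{\rm rest}=Z-Z_{\rm near}$. We claim that
$$\mathrm{Im}\,Z_{\rm rest}\ge\frac{E}{2(1+E^2)},\qquad |Z_{\rm rest}|\le\frac5E . \tag{18}$$

The continuum alone gives the first inequality. It also contributes at most $1/2$ to $E|Z_{\rm rest}|$. The $n$th resonance contributes
$$\frac2\pi\,\frac{G(m_n)\,\nu}{\lambda_n^2-\nu^2-i\gamma_n\nu},\qquad \gamma_n=\frac{\Gamma_n}{\pi\mu}\le\frac1{2\pi},$$
to $EZ_{\rm rest}$. Write $K(\lambda)=\nu/(\lambda^2-\nu^2)$. We simplify the sum in three steps.

First we set the widths to zero. The $j$th remaining resonance on either side has $|\lambda_n-\nu|\ge j$, so its term changes by at most $2\gamma_n/(\pi j^2)$. The total change is at most $1/3$.

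Next we replace $G(m_n)$ by $G(E)$. With $L=|\ln(\lambda_n/\nu)|$, we have $|G(m_n)-G(E)|\le\min(1,3L)$ and $|K(\lambda_n)|=\nu\coth L/(\lambda_n^2+\nu^2)$. The total change is at most
$$\frac2\pi\coth\frac13\,\sum_{n\ge1}\frac{\nu}{n^2+\nu^2}\le\coth\frac13<3.12 .$$

What remains is $\frac2\pi G(E)(S_+-S_-)$, where $S_\pm$ are the sums of $|K(\lambda_n)|$ over the remaining resonances above and below $\nu$. The function $|K|$ is monotonic on each side of $\nu$. Using $n<\lambda_n<n+\frac14$ and $\lambda_{n+1}-\lambda_n>1$,
$$\int_{\nu+9/4}^\infty K\le S_+\le\frac12+\int_{\nu+1}^\infty K,\qquad \int_0^{\nu-9/4}|K|\le S_-\le1+\int_0^{\nu-1}|K| ,$$
where an integral with negative upper limit is read as zero. Relative to $\frac12\ln(2\nu+1)$, these bounds place $S_+$ in $[-0.41,0.5]$ and $S_-$ in $[-0.86,1]$. Thus $|S_+-S_-|<3/2$.

Since $\frac12+\frac13+3.12+\frac3\pi<5$, the claim (18) follows.

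### The waves with $J\ge2$

We project (12) using the identity
$$\frac{1}{(x-t)(z-u)}=\frac1{x+z+s}\Big[\frac1{x-t}+\frac1{z-u}\Big].$$
For even $J\ge2$ the result is
$$\frac{32\pi}{\varepsilon}a_J=\int dx\,\sigma(x)Q_J(x)\,D_x+\Phi_J(s)Z(s)+\int dz\,w(z)Q_J(z)\,Y(z), \tag{19}$$
where
$$D_x=\Phi(s)+\Phi(-s-x)+2x\omega(x),\qquad Y(z)=\int dx\,\sigma(x)\Big[\frac1{x+z+s}-\frac{2b(x)}{x+z}\Big].$$
The function $Y$ is real. By (10) and (17), $|Y(z)|\le\frac43Z(-z)\le2/\sqrt z$.

*The first term of (19).* Write $D_x=D'_x+h(x)$, where
$$D'_x=W(s)+V(s+x)-V(x),\qquad h(x)=x^2\int_0^1dv\,v(1-v)V''(xv).$$
By (16), $0\le h\le\min(x^2/3,\ 2\sqrt x/3)$.

Let $\zeta=s/(x+s)$. Convexity of $V$ gives
$$\mathrm{Re}\,D'_x\ge\mathrm{Re}\,W(s)+V(s)\ge E^4\Big[\frac1{(1+E)^2}-\frac1{1+E^2}\Big]\ge-2\ell .$$
For $E\ge1$, the bound $V'\le1$ gives $\mathrm{Re}\,D'_x\le\mathrm{Re}\,\Phi(s)\le2\ell$. For $E\le1$, the bound $V'\le q/2$ gives $\zeta\,\mathrm{Re}\,D'_x\le\ell/2+E^3/2\le2\ell$. So $\zeta|\mathrm{Re}\,D'_x|\le2\ell$ at all energies.

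We also have $\zeta h\le E/3\le2\ell/3$ for $E\ge1$, and $\zeta^2h\le s^2/3\le2\ell/3$ for $E\le1$. Hence $\zeta^{J/2}|\mathrm{Re}\,D_x|\le8\ell/3$, except possibly when $J=2$ and $E<1$. In that case we keep only $D'_x$ here, and treat $X=\int dx\,\sigma hQ_2$ below. In all other cases we set $X=0$.

Equation (4) gives $Q_J\le\zeta^J\int_0^1dv\,(1-v)^2/(x+sv)$, and $\mathrm{Im}\,D_x=2\ell^2/E$. The piece under consideration therefore has
$$\theta\le\Big(2+\frac{32}9\Big)E\int_0^1dv\,(1-v)^2Z(-sv)\le\frac{50}9\cdot\frac32\cdot\frac{16}{15}<8.9 . \tag{20}$$

*The nonresonant remainder.* Consider
$$T=\Phi_JZ_{\rm rest}+\int dz\,wQ_JY+X ,$$
and let $\phi_J=\int dz\,wQ_J/z$. By (18) and Cauchy-Schwarz,
$$|T|\le\frac{5\Phi_J}E+2\sqrt{\Phi_J\phi_J}+X,\qquad \mathrm{Im}\,T\ge\frac{E\,\Phi_J}{2(1+E^2)} .$$
Since $Q_J\le Q_2$, we only need bounds on $\Phi_2$ and $\phi_2$. From (4),
$$\frac1\pi\int_0^\infty dz\,z^aQ_2(z)=\frac2{5E},\quad\frac{2E}{105},\quad\frac{2E^3}{105}\qquad\text{for } a=-\tfrac12,\ \tfrac12,\ \tfrac32 .$$
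Using $w\le\frac2\pi z^{1/2}$ and $w\le\frac1{2\pi}z^{3/2}$, we obtain
$$\frac{(1+E^2)\Phi_2}{E^3}\le\frac1{105}+\frac4{105}=\frac1{21},\qquad \frac{(1+E^2)\phi_2}{E}\le\frac1{105}+\frac45=\frac{17}{21}.$$

When $J=2$ and $E<1$, the bound $h\le x^2/3$ gives
$$X\le\frac{s^2}3\int_0^1dv\,v^2(1-v)^2Z(-sv)\le\frac{8E^3}{315}.$$
In the same range, (7) gives $\Phi_2\ge E^4/(30\cdot2.1^3)$. Hence $X^2(1+E^2)/(E\Phi_2)<0.36$. Altogether,
$$\theta(T)\le2\Big(\frac5{\sqrt{21}}+2\sqrt{\frac{17}{21}}+0.6\Big)^2<24.4 . \tag{21}$$

*The two nearest resonances.* By the definition of $G$, the $n$th term of $Z$ contributes
$$a_J^{(n)}=\frac{\Phi_J(s)}{\Phi_2(m_n^2)}\,\frac{m_n\Gamma^h_n}{m_n^2-s-i\Gamma_nE} \tag{22}$$
to $a_J$. Therefore
$$\theta\big(a_J^{(n)}\big)\le\frac{\Gamma^h_n}{\Gamma_n}\,\frac{E^3H(E)}{m_n^3H(m_n)} .$$
By (7), the last ratio is at most $1$ for the resonance above $E$. It is at most $8$ for the resonance below, because $E<2m_{n_0}$. The two together contribute at most $9/200$.

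Adding the three pieces, for every even $J\ge2$,
$$\theta(a_J)\le\frac{(8.9+24.4)\,\varepsilon}{32\pi}+\frac9{200}<0.98 .$$

### The $J=0$ wave

For any function $K(y)=\int dz\,\rho(z)/(z+y)$ with $\rho\ge0$,
$$\Delta K(x,y)\equiv\frac{K(y)-K(x)}{x-y}=\frac{K(x)+\chi_K(x,y)\,K(y)}{x+y}\ge0 . \tag{23}$$
Here $\chi_K\in[-1,1]$ is the mean of $(x-z)/(x+z)$ with weight $\rho(z)/(z+y)$. The functions $f,\phi,\omega,\alpha$ are all of this form.

Put $y=sv$, $\Pi=1/(x+s)$ and $I=Q_0(x)-b\Pi$. Since $\Pi\le Q_0$, Eq. (17) gives $Q_0/3\le I\le Q_0$. Let $\bar\psi=\langle\psi(y)\rangle=s\,\omega(s)$. Averaging (12) and using (23), we find
$$R\equiv\langle B_x\rangle=\Phi(s)\,I-\Big\langle\frac{\psi(s-y)}{x+y}\Big\rangle+2b\Big\langle\frac{\chi_\phi(x,y)\,\psi(y)}{x+y}\Big\rangle-\chi_\omega(x,s)\,\bar\psi\,\Pi . \tag{24}$$
The pole at $x=s$ has cancelled, and $\mathrm{Im}\,R=2\ell^2I/E>0$. We now show that
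$$|\mathrm{Re}\,R|\le2\ell\,(I+Q_0). \tag{25}$$

*The case $E\ge1$.* Here $\bar\psi\le\frac23\psi(s)\le\frac43\ell$. Since $\psi$ increases, Chebyshev's inequality gives
$$A\equiv2b\Big\langle\frac{\psi(y)}{x+y}\Big\rangle\le\frac43\bar\psi\,Q_0\le2\ell Q_0 .$$
Since $1/(x+y)\ge\Pi$ and $2b\ge1$, we also have $A\ge\bar\psi\Pi$ and
$$\bar\psi\,\Pi\le\Big\langle\frac{\psi(s-y)}{x+y}\Big\rangle\le\bar\psi\,\Pi+\psi(s)(Q_0-\Pi). \tag{26}$$
The second and fourth terms of (24) thus have a nonpositive sum, and $\mathrm{Re}\,R\le2\ell I+A$.

For the lower bound, note that the ratio of the spectral densities of $\omega$ and $\phi$ is $\int_0^1dv\,v^{5/2}(1+z)^2/(1+zv)^2$. This increases with $z$, as does $(z+y)/(z+s)$, while $(x-z)/(x+z)$ decreases. Hence $\chi_\phi(x,y)\ge\chi_\omega(x,s)$. The last two terms of (24) are then at least
$$\chi_\omega\,(A-\bar\psi\Pi)\ge-(A-\bar\psi\Pi).$$
With (26) and $\mathrm{Re}\,\Phi\ge0$, this gives $-\mathrm{Re}\,R\le\psi(s)(Q_0-\Pi)+A\le2\ell I+A$. So (25) holds.

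*The case $E\le1$.* Averaging the form (13) gives
$$R=W(s)\,I+\Big\langle\frac{V(s-y)}{x+y}\Big\rangle+s^2\big[\Delta\alpha(x,s)+bf(x)\Pi\big]-2\Big\langle y^2\Big[\frac{\alpha(x)}{x+y}+b\,\Delta f(x,y)\Big]\Big\rangle .$$
The first three terms have nonnegative real parts, and the last is nonpositive. We have $bf(x)=\omega(x)/(1+2\sqrt x)\le1/2$, so $\alpha+bf\le5/6$. Convexity of $V$ gives $s^2\alpha(s)=\langle V(y)\rangle\le\ell/4$.

By (15) and (23), the real parts of the first three terms are bounded, in order, by
$$\frac\ell2I,\qquad \frac\ell2Q_0\le\frac{3\ell}2I,\qquad \Big(\frac56\,s^2+\frac\ell4\Big)\Pi\le2\ell Q_0 .$$
Chebyshev's inequality gives $\langle y^2/(x+y)\rangle\le s^2Q_0/3$. The magnitude of the last term is then at most
$$2\Big(\frac56\cdot\frac{s^2}3+\frac23\cdot\frac\ell2\Big)Q_0\le\frac{16}9\,\ell Q_0 .$$
This proves (25).

With $r=I/Q_0\in[\frac13,1]$, Eq. (25) implies
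$$\theta(R)\le2E\Big[I+\frac{(I+Q_0)^2}{I}\Big]=2EQ_0\Big(2r+2+\frac1r\Big)\le\frac{34}3EQ_0 .$$
By (10), $\int dx\,\sigma Q_0=\langle Z(t)\rangle\le3/E$. Therefore
$$\theta(a_0)\le\frac{34\,\varepsilon}{32\pi}<0.95 ,$$
which completes the proof of property 2.

## 4 Warped Extra Dimensions

We now determine what the amplitude predicts for the RS tower.

**Resonances.** Apart from $\Phi_J(s)Z(s)$, all terms in (19) and (24) continue analytically through the positive $s$ axis without encountering the KK poles. The resonant terms are therefore exactly those in (22), and there are none for $J=0$. For $J=2$, Eq. (22) is a Breit-Wigner amplitude with mass $m_n$ and width $\Gamma_n$. Its peak value is $i\Gamma_n^h/\Gamma_n$, as in the conventional treatment.

The higher waves enter with relative amplitude $\Phi_J/\Phi_2$. The Wronskian of Legendre's equation shows that $Q_J(z)/Q_2(z)$ decreases with $z$ for $J>2$, while $w(z)/\sqrt z$ increases. By Chebyshev's inequality, $\Phi_J/\Phi_2$ is at most its value for $w\propto\sqrt z$.

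That choice of $w$ corresponds to the angular distribution $\sqrt v+\sqrt{1-v}$ with its mean removed. This function has mean square $\pi/4-7/9$, and its projection on $P_2$ has magnitude $4/105$. By Parseval's theorem, the spin-2 fraction of each peak is at least
$$\frac{5\,(4/105)^2}{\pi/4-7/9}>0.95 .$$
This proves property 3. For $m_n\ll M$ the fraction tends to one, since $\Phi(t)=t+t^2+O(|t|^{5/2})$.

**High energies.** By (8), $m^3g^2$ is nondecreasing and bounded, so $\kappa$ exists. By (7), $G\to7\kappa/(16\varepsilon)$. On a nonreal ray the sum in (9) becomes a Riemann integral, and
$$pZ(s)\to z_\infty\equiv\frac{7\kappa}{16\varepsilon}+\frac12,\qquad \frac{\Phi(s)}p\to-2 .$$

Equation (11) can be written as
$$U_x(s)=b\,s\int_0^\infty dz\,\frac{w(z)\,(z-x)}{z(z+x)(z-s)(x-s)} .$$
On such a ray, therefore, $|U_x(s)|\le C\psi(|s|)/(x+|s|)$ for a constant $C$. By (10), $\int dx\,\sigma U_x(s)$ is bounded. At fixed $t$ the largest terms of (12) are then $Z(t)\Phi(s)$ and $Z(t)\Phi(u)$, which are $O(|s|^{1/2})$.

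At fixed angle, set $x=\xi^2$ and scale $\xi$ together with $p$. Then $\sigma\,dx\to(2z_\infty/\pi)\,d\xi$ and
$$U_x(s)\to\frac43\,\frac{p\,(\xi-p)}{(\xi+p)(\xi^2+p^2)} .$$
The bound on $U_x$ and Eq. (10) control both ends of the integral. For real $p$ the limiting integral changes sign under $\xi\to p^2/\xi$, so it vanishes. By analyticity it vanishes for all $\mathrm{Re}\,p>0$. The products $Z\Phi$ then give (14), which proves property 4.

**The form factor of Hewett and Rizzo.** The coupling (1) satisfies the first condition in (8). Hölder's inequality gives
$$\varepsilon=\frac{\tau^3}2\Big[1.1^{3/2}+(M/M_*)^{3/2}\Big]^2 ,$$
which does not depend on $c$. The widths (2) have $\Gamma_n/\Gamma_n^h\simeq300$ and $\Gamma_n<N\tau^3\mu$, so $\Gamma_n<0.34\,\mu$ for $\tau\le3/2$. Two choices of $M$ cover the range of interest:

| Scale $M$ | $\varepsilon$ | Theorem holds for |
|---|---|---|
| $M_*$ | $2.32\,\tau^3$ | $\tau\le1$ |
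| $M_*/4$ | $0.82\,\tau^3$ | $\tau\le3/2$ |

For $\tau\le1$ the amplitude thus needs no scale beyond those of Ref. [6]. Both rows hold for every $c$, with $\kappa=\tau^3$.

The theorem does not depend on the particular shape (1). The quenched, linear and quadratic crossovers of Ref. [8], taken in five dimensions, all satisfy the first condition in (8). The power $m^{-3}$, on the other hand, cannot be weakened for a tower of narrow, separated resonances. Each contributes about $\pi\Gamma_n^h/2$ to $\int dE\,\mathrm{Im}\,a_2$, and their spacing is about $\pi\mu$. Since $\mathrm{Im}\,a_2\le1$, the quantity $m^3g^2$ must stay bounded on average.

**The conventional RS limit.** Let $c\to0$ with $\mu$, $\tau$ and $M/M_*$ fixed, so that $M\to\infty$. Take $s,t,u$ fixed and off the cuts, and restore units. In (13), $W(s_i)\to s_i^2$ and $\alpha\to1/3$, and the last term vanishes. Moreover $|B_x|\le C/(x+|s|)$ uniformly in $M$.

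The weights $\Lambda_\pi^2g^2(m_n)/H(m_n/M)$ are uniformly bounded and tend to one, and the widths tend to zero. The continuum contributes $O(1/M)$ to $\Lambda_\pi^2\mathcal A$. By dominated convergence,
$$\Lambda_\pi^2\,\mathcal A\to\sum_{n\ge1}\Big[\frac{s^2/6-tu}{m_n^2-s}+\frac{t^2/6-su}{m_n^2-t}+\frac{u^2/6-st}{m_n^2-u}\Big],$$
which is the tree amplitude for KK graviton exchange in the RS model.

## 5 Summary and Discussion

A gravitational fixed point is expected to turn the RS graviton tower into an unending series of narrow peaks [6]. We have shown that this signal can be embedded in an $hh\to hh$ amplitude that is crossing symmetric, free of complex poles on the physical sheet, and unitary in every partial wave at every energy. This holds for all curvatures and all $\tau\le3/2$, with the masses, widths and spin-2 peak heights unchanged. The amplitude reduces to ordinary KK exchange at weak coupling, and approaches the scale-invariant function (14) in the ultraviolet.

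The step that makes this possible is to place the form factor in the channel crossed to the resonance. A running coupling that depends only on the exchanged momentum leaves the $t$-channel growth intact. In our amplitude the same function $\Phi$ both softens that growth and generates the $m^{-3}$ falloff of the KK couplings.

The result has several limits. It establishes that a consistent amplitude exists; it does not derive that amplitude from a renormalization group flow, or show that it is unique. The nonresonant continuum, the degenerate higher-spin component of the peaks, and nonanalytic terms that begin at order $E^5$ at low energy are features of this construction, and need not be shared by others. Our constants are sufficient rather than optimal, and we have not decided the range $3/2<\tau\le2$. Finally, we have treated a single massless scalar. Extending the proof to the coupled helicity amplitudes of Drell-Yan production is the natural next step.
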